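\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{multirow}
\usepackage[ruled,vlined]{algorithm2e}
\SetArgSty{textrm}
\SetAlgorithmName{Mechanism}{Mechanism}{List of Mechanisms}
\usepackage{natbib}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\SC}{\text{\normalfont SC}}
\newcommand{\MC}{\text{\normalfont MC}}
\newcommand{\tas}{\text{\normalfont TAS}}
\newcommand{\ord}{\text{\normalfont ORD}}
\newcommand{\dis}{\text{\normalfont DIST}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\allowdisplaybreaks

\title{\bf Optimal Metric Distortion via Threshold Approvals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study deterministic single-winner mechanisms for agents and alternatives that lie in a metric space. A mechanism may see the rankings of the agents, the distances between alternatives, and, for each agent, the set of alternatives that cost her at most $\alpha$ times as much as her favorite. Anshelevich, Filos-Ratsikas, Jerrett and Voudouris showed that the best distortion for the social cost with this information lies between $2$ and $1+\sqrt{2}$, and left its value as their main open problem. We prove that it is exactly $1+2/\sqrt{3}\approx 2.155$, and we determine the optimal distortion for every threshold $\alpha$. We also answer their questions about mechanisms with less information. Without the distances between alternatives, the best distortion for the social cost lies between $5/2$ and $2.94$, so $1+\sqrt{2}$ is unattainable but the ordinal bound of $3$ can still be beaten. For the maximum cost, the best distortion is exactly $3$ as soon as either the rankings or the distances are withheld.
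\end{abstract}

\section{Introduction}
A collective decision is usually based on a coarse description of what the participants want. The \emph{distortion} of a decision rule \citep{PR06} measures the price of this coarseness: it is the worst-case ratio between the quality of the chosen outcome and that of the best one. In \emph{metric} social choice \citep{ABEPS18}, agents and alternatives are points of a metric space, and an agent pays her distance to the winner. If a deterministic mechanism sees only how the agents rank the alternatives, the best distortion for the sum of these costs is $3$ \citep{ABEPS18,GHS20,KK22}. It remains $3$ if the mechanism also knows how far the alternatives are from each other \citep{AZ21}.

\citet{AFJV25} showed that one simple cardinal question per agent is enough to do better. Each agent reports her \emph{$\alpha$-threshold approval set} ($\alpha$-TAS), consisting of the alternatives that are at most $\alpha$ times as far from her as her favorite. From these sets and the distances between alternatives, their mechanism obtains distortion $1+\sqrt{2}$ for the social cost. This is optimal among mechanisms that ignore the rankings. For mechanisms that also use the rankings, they proved a lower bound of $2$, and singled out the following question as the main one left open.

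\begin{quote}
\emph{What is the best distortion for the social cost when the rankings, the distances between alternatives, and the threshold approval sets are all available?}
\end{quote}

\subsection{Our Contribution}
We write $\ord$, $\dis$ and $\tas$ for access to the rankings, the distances between alternatives, and the $\alpha$-TAS, respectively. Our main result answers the question above for each threshold separately. For every $\alpha\geq 1$, the optimal distortion in $\ord\cap\dis\cap\tas$ for the social cost is
\[
\min\left\{3,\ \max\left\{\alpha,\ \frac{5\alpha+1}{3\alpha-1}\right\}\right\}.
\]
The best threshold is $\alpha=1+2/\sqrt{3}$, and it gives distortion $1+2/\sqrt{3}\approx 2.155$. Thus, neither of the previous bounds was tight. The optimal mechanism is a scoring rule that runs in time $O(nm)$ for $n$ agents and $m$ alternatives.

\citet{AFJV25} also asked whether distortion $1+\sqrt{2}$ is achievable in three further cases: in $\ord\cap\tas$ for the social cost, and in $\ord\cap\tas$ and $\dis\cap\tas$ for the maximum cost. The answer is negative in all three. For the maximum cost, we prove tight lower bounds of $3$. For the social cost in $\ord\cap\tas$, we prove a lower bound of $5/2$ and give a mechanism with distortion at most $2.94$. To our knowledge, this is the first bound below $3$ for that class. We do not close the gap between $5/2$ and $2.94$, which is the only one that remains in Table~\ref{tab:overview}.

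\renewcommand{\arraystretch}{1.3}
\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c|c}
 & & $\ord\cap\dis\cap\tas$ & $\dis\cap\tas$ & $\ord\cap\tas$ \\
\hline
\multirow{2}{*}{Social cost} & Previous & $[2,\,1+\sqrt{2}]$ & $1+\sqrt{2}$ & $[1+\sqrt{2},\,3]$ \\
 & This paper & $1+2/\sqrt{3}$ & -- & $[5/2,\,2.94]$ \\
\hline
\multirow{2}{*}{Max cost} & Previous & $1+\sqrt{2}$ & $[1+\sqrt{2},\,3]$ & $[1+\sqrt{2},\,3]$ \\
 & This paper & -- & $3$ & $3$ \\
\hline
\end{tabular}
\caption{The best distortion of deterministic mechanisms in general metric spaces, optimized over $\alpha$. The previous bounds are those stated in the theorems of \citet{AFJV25}, together with the ordinal upper bound of $3$. A dash marks a case that was already settled.}
\label{tab:overview}
\end{table}

\subsection{Related Work and Discussion}
We refer to \citet{AFSV21} for a survey of distortion. The closest work is that of \citet{AFJV25}, whose model we adopt; our references are to its arXiv version. Our main mechanism builds on two earlier ones. \citet{AZ21} minimize the total distance from the winner to the favorite alternatives of the agents, and \citet{AFJV25} minimize the total distance to their approval sets. We use the former distance for unapproved alternatives, and a discounted version of it, made monotone along the ranking, for approved ones. From \citet{AFJV25} we also take the device of giving every agent her own favorite alternative in lower bounds, as well as two auxiliary bounds (Lemmas~\ref{lem:alpha} and~\ref{lem:two-plus}), which we reprove. Our mechanism in $\ord\cap\tas$ modifies \textsc{Plurality Veto} of \citet{KK22}, and its analysis refines the matching argument of \citet{GHS20}.

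Other forms of cardinal information have been studied in the metric setting. \citet{AAZ19} compare the cost ratio of every pair of alternatives with a threshold. \citet{AALS26} let agents mark large gaps between consecutive alternatives of their rankings; in their model, the worst-case distortion tends to $3$ as the number of alternatives grows. \citet{PS19} analyze approval ballots defined by a radius, and \citet{FP26} analyze ballots defined by plurality polls. A separate line of work beats $3$ by randomization instead of additional information \citep{CRWW24}.

\section{Preliminaries}
An instance consists of a set $N$ of $n$ \emph{agents}, a set $A$ of $m$ \emph{alternatives}, and a metric $d$ on $N\cup A$. As usual in this literature, different agents or alternatives may occupy the same point.

\paragraph{Input information.}
A deterministic \emph{mechanism} selects a winner from $A$ using some of the following information.
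\begin{itemize}
\item $\ord$: a strict ranking $\succ_i$ of $A$ for each agent $i$, such that $x\succ_i y$ implies $d(i,x)\leq d(i,y)$. We write $x\succeq_i y$ if $x\succ_i y$ or $x=y$. The first alternative in the ranking is the \emph{favorite} $o_i$ of agent $i$, and we let $r_i=d(i,o_i)$.
\item $\dis$: the distance $d(x,y)$ for all $x,y\in A$.
\item $\tas$: the set $A_i=\{x\in A: d(i,x)\leq \alpha\, r_i\}$ of alternatives that each agent $i$ \emph{approves}. The threshold $\alpha\geq1$ is a constant chosen by the designer. Note that $A_i$ is a prefix of $\succ_i$.
\end{itemize}
An intersection such as $\ord\cap\tas$ denotes the class of mechanisms that see the listed types of information and nothing else.

\paragraph{Objectives and Distortion.}
The \emph{social cost} of an alternative $x$ is $\SC(x)=\sum_{i\in N}d(i,x)$, and its \emph{maximum cost} is $\MC(x)=\max_{i\in N}d(i,x)$. The \emph{distortion} of a mechanism for one of these objectives is the supremum, over all instances, of the cost of the winner divided by the minimum cost of an alternative.

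\paragraph{Constructing instances.}
In our lower bounds, we first define a metric on $A$ and then place the agents one at a time. Call $f:A\to\mathbb{R}_{\geq0}$ a \emph{position} if, for all distinct $x,y\in A$,
\[
|f(x)-f(y)|\leq d(x,y) \qquad\text{and}\qquad f(x)+f(y)\geq d(x,y).
\]
We call these the \emph{difference condition} and the \emph{sum condition}. The following standard fact shows that nothing else needs to be checked.

\begin{lemma}\label{lem:positions}
Given a metric $d$ on $A$ and a position $f_i$ for each $i\in N$, the metric extends to $N\cup A$ so that $d(i,x)=f_i(x)$ for all $i\in N$ and $x\in A$.
\end{lemma}

\begin{proof}
Map each alternative $x$ to $d(x,\cdot)$ and each agent $i$ to $f_i$, as points of $\mathbb{R}^A$ with the $\ell_\infty$ norm. Distances between alternatives are preserved. The two conditions give $|f_i(y)-d(x,y)|\leq f_i(x)$ for all $y$, with equality for $y=x$.
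\end{proof}

Throughout, $\eps>0$ is sufficiently small, and $[X]$ denotes a fixed arbitrary ordering of a set $X$.

\section{Social Cost}
We first determine the optimal distortion in $\ord\cap\dis\cap\tas$. We then turn to mechanisms that do not know the distances between alternatives.

\subsection{Tight Bounds with All Three Types of Information}
For $\alpha\in[1,3]$, let
\[
D(\alpha)=\max\left\{\alpha,\ \frac{5\alpha+1}{3\alpha-1}\right\}
\qquad\text{and}\qquad
\lambda=\frac{D(\alpha)-1}{2}.
\]
Since $1\leq D(\alpha)\leq3$, we have $\lambda\in[0,1]$. For an agent $i$ and an alternative $x$, define the \emph{radius}
\[
\rho_i(x)=\max_{y\succeq_i x} d(o_i,y).
\]
This is the radius of the smallest ball around $o_i$ that contains the ranking of $i$ down to $x$. In the mechanism {\sc $\alpha$-Minisum-Discounted-Radius}, agent $i$ gives a penalty of $\lambda\,\rho_i(x)$ to each alternative $x$ that she approves, and a penalty of $d(o_i,x)$ to each other alternative. The alternative with the least total penalty wins; see Mechanism~\ref{mech:radius}. One pass over each ranking computes all the penalties.

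\begin{algorithm}[t]
\caption{\sc $\alpha$-Minisum-Discounted-Radius}
\label{mech:radius}
{\bf Input:} Rankings, distances between alternatives, $\alpha$-TAS\;
{\bf Output:} Winner $w$\;
\For{$i\in N$ and $x\in A$}{
  \uIf{$x\in A_i$}{$\phi_i(x)\gets \lambda\cdot\max_{y\succeq_i x}d(o_i,y)$\;}
  \Else{$\phi_i(x)\gets d(o_i,x)$\;}
}
$w\in\arg\min_{x\in A}\sum_{i\in N}\phi_i(x)$\;
\end{algorithm}

\begin{theorem}\label{thm:upper}
For every $\alpha\in[1,3]$, the distortion of {\sc $\alpha$-Minisum-Discounted-Radius} for the social cost is at most $D(\alpha)$.
\end{theorem}

\begin{proof}
Write $D=D(\alpha)=1+2\lambda$. We show that, for every agent $i$ and all alternatives $x,y$,
\begin{equation}\label{eq:key}
d(i,x)-\phi_i(x)\ \leq\ D\cdot d(i,y)-\phi_i(y).
\end{equation}
Summing \eqref{eq:key} over the agents, with $x$ the winner $w$ and $y$ an optimal alternative $o$, gives
\[
\SC(w)\leq D\cdot\SC(o)+\sum_{i\in N}\phi_i(w)-\sum_{i\in N}\phi_i(o)\leq D\cdot \SC(o),
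\]
as required.

Fix $i$. Every $z\succeq_i x$ satisfies $d(o_i,z)\leq r_i+d(i,z)\leq r_i+d(i,x)$. Together with the triangle inequality, this shows that, for every alternative $x$,
\begin{equation}\label{eq:radius}
d(i,x)-r_i\ \leq\ d(o_i,x)\ \leq\ \rho_i(x)\ \leq\ d(i,x)+r_i.
\end{equation}
Hence, the left-hand side of \eqref{eq:key} satisfies
\begin{equation}\label{eq:left}
d(i,x)-\phi_i(x)\leq
\begin{cases}
(1-\lambda)\,d(i,x)+\lambda r_i & \text{if } x\in A_i,\\
r_i & \text{if } x\notin A_i.
\end{cases}
\end{equation}

\medskip\noindent
\textbf{Case 1: $y\notin A_i$.}
Both expressions in \eqref{eq:left} are at most $\big((1-\lambda)\alpha+\lambda\big)r_i$. By \eqref{eq:radius} and $d(i,y)>\alpha r_i$, the right-hand side of \eqref{eq:key} is at least
\[
(D-1)\,d(i,y)-r_i\geq(2\lambda\alpha-1)\,r_i.
\]
So, it suffices that $(1-\lambda)\alpha+\lambda\leq2\lambda\alpha-1$. This is equivalent to $\lambda\geq\frac{\alpha+1}{3\alpha-1}$, that is, to $D\geq\frac{5\alpha+1}{3\alpha-1}$.

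\medskip\noindent
\textbf{Case 2: $y\in A_i$.}
By \eqref{eq:radius}, the right-hand side of \eqref{eq:key} is at least $(1+\lambda)\,d(i,y)-\lambda r_i\geq d(i,y)$. There are three possibilities for $x$.
\begin{itemize}
\item[-] If $x\notin A_i$, the left-hand side is at most $r_i\leq d(i,y)$, by \eqref{eq:left}.
\item[-] If $x\in A_i$ and $x\succeq_i y$, the left-hand side is at most $d(i,x)\leq d(i,y)$.
\item[-] If $x\in A_i$ and $y\succ_i x$, then $\phi_i(y)\leq\phi_i(x)$ by the definition of the radius. Also, $d(i,x)\leq\alpha r_i\leq D\cdot d(i,y)$. Adding these two inequalities gives \eqref{eq:key}. \qedhere
\end{itemize}
\end{proof}

The function $\frac{5\alpha+1}{3\alpha-1}$ is decreasing, and it equals $\alpha$ when $3\alpha^2-6\alpha-1=0$. So $D(\alpha)$ is minimized at $\alpha=1+2/\sqrt3$, where $\lambda=1/\sqrt{3}$.

\begin{corollary}
The distortion of {\sc $(1+2/\sqrt3)$-Minisum-Discounted-Radius} for the social cost is at most $1+2/\sqrt3$.
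\end{corollary}

We next show that both terms of $D(\alpha)$ are necessary. The first is known.

\begin{lemma}[\citealp{AFJV25}]\label{lem:alpha}
For every $\alpha\geq1$, every mechanism in $\ord\cap\dis\cap\tas$ has distortion at least $\min\{3,\alpha\}$ for the social cost.
\end{lemma}

\begin{proof}
Take alternatives $a_1,\dots,a_n$ at pairwise distance $2$, with indices modulo $n$. Agent $i$ has the ranking $a_i\succ_i a_{i+1}\succ_i\dots\succ_i a_{i-1}$ and approves everything. Suppose that $a_\ell$ wins. Put agent $\ell$ at distance $1$ from all alternatives. Put every other agent at distance $1$ from the alternatives that she ranks above $a_\ell$, and at distance $\min\{3,\alpha\}$ from the rest. These are positions that agree with the input. Then $\SC(a_{\ell-1})=n$ and $\SC(a_\ell)=1+(n-1)\min\{3,\alpha\}$, and we let $n\to\infty$.
\end{proof}

The second term comes from the fact that an approval set does not reveal the scale of an agent's costs. In the next construction, the same report fits an agent who sits between her two approved alternatives, and an agent who is almost indifferent between the second of them and everything that she does not approve.

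\begin{theorem}\label{thm:lower}
For every $\alpha\in[1,3)$, every mechanism in $\ord\cap\dis\cap\tas$ has distortion at least $\frac{5\alpha+1}{3\alpha-1}$ for the social cost.
\end{theorem}

\begin{proof}
For $\alpha=1$, take two alternatives at $0$ and $2$ on the line, and two agents who approve only one alternative each, a different one. By symmetry, the alternative at $0$ wins. Placing the agents at $1-\eps$ and $2$ gives a ratio of $(3-\eps)/(1+\eps)$, which tends to $3$.

Now let $1<\alpha<3$ and $h=(\alpha-1)/2$. There are two groups $N_1,N_2$ of $k$ agents each. The alternatives form two clusters $C_s=\{b_s\}\cup\{a_i:i\in N_s\}$, for $s\in\{1,2\}$. Each cluster is a star with center $b_s$:
\[
d(a_i,b_s)=2h\quad\text{and}\quad d(a_i,a_j)=4h\qquad\text{for distinct } i,j\in N_s.
\]
Alternatives in different clusters are at distance $\alpha+1$. Since $4h<\alpha+1$, this is a metric of diameter $\alpha+1$. Agent $i\in N_s$ reports $A_i=\{a_i,b_s\}$ and
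\[
a_i\succ_i b_s\succ_i[C_s\setminus A_i]\succ_i[C_{3-s}].
\]
For $0<\eps\leq 2h$, consider two possible vectors of distances for this agent:
\[
\begin{array}{c|cccc}
 & a_i & b_s & C_s\setminus A_i & C_{3-s}\\
\hline
f^{\rm in} & h & h & 3h & h+\alpha+1\\
f^{\rm out} & 1 & \alpha & \alpha+\eps & \alpha+\eps
\end{array}
\]
Both agree with her ranking. Both also agree with her approval set, since $3h>\alpha h$. We verify that they are positions.
\begin{itemize}
\item[-] We have $f^{\rm in}(x)=h+\min\{d(a_i,x),d(b_s,x)\}$, which gives the difference condition. For distinct $x,y$ we have $f^{\rm in}(x)+f^{\rm in}(y)\geq d(x,b_s)+d(b_s,y)$, which gives the sum condition.
\item[-] The values of $f^{\rm out}$ on any two alternatives sum to at least the diameter. Its values on $a_i$ and $b_s$ differ by $2h=d(a_i,b_s)$. Its values on $a_i$ and any third alternative differ by $2h+\eps\leq4h$, and such an alternative is at distance at least $4h$ from $a_i$. All other differences are at most $\eps\leq 2h$.
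\end{itemize}

By symmetry, assume that the winner $w$ is in $C_1$. Place the agents of $N_1$ at $f^{\rm out}$ and those of $N_2$ at $f^{\rm in}$. All but at most one agent of $N_1$ are at distance at least $\alpha$ from $w$, so
\[
\SC(w)\geq(k-1)\alpha+k(h+\alpha+1)
\qquad\text{and}\qquad
\SC(b_2)=k(\alpha+\eps)+kh.
\]
As $k\to\infty$ and $\eps\to0$, the ratio of these two expressions tends to $\frac{2\alpha+1+h}{\alpha+h}=\frac{5\alpha+1}{3\alpha-1}$.
\end{proof}

For $\alpha>3$, distortion $3$ is achieved from the rankings alone \citep{GHS20}. Theorems~\ref{thm:upper} and~\ref{thm:lower} and Lemma~\ref{lem:alpha} therefore give our main result.

\begin{corollary}\label{cor:main}
For every $\alpha\geq1$, the optimal distortion for the social cost among mechanisms in $\ord\cap\dis\cap\tas$ with threshold $\alpha$ is $\min\big\{3,\max\big\{\alpha,\frac{5\alpha+1}{3\alpha-1}\big\}\big\}$. Its minimum over $\alpha$ is $1+2/\sqrt3$.
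\end{corollary}

\subsection{Refined Bounds without the Distances between Alternatives}
We now consider $\ord\cap\tas$. We start with a mechanism that beats $3$, using $\alpha=2$.

In \textsc{Plurality Veto} \citep{KK22}, every agent supports her favorite. The agents then take turns cancelling one unit of support from their least-preferred alternative among those that still have support. We modify this process so that nobody vetoes an alternative that she approves. An agent who would have to do so withdraws, and takes her own unit of support with her. If that unit was already cancelled, the agent who cancelled it gets another turn.

Our mechanism, {\sc Approval-or-Veto}, outputs an alternative approved by at least $16n/21$ agents if there is one, and otherwise runs the modified process; see Mechanism~\ref{mech:veto}. In the pseudocode, $V$ contains the agents who have not withdrawn, $Q$ those waiting for a turn, and $U$ those whose support is still in place.

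\begin{algorithm}[t]
\caption{\sc Approval-or-Veto}
\label{mech:veto}
{\bf Input:} Rankings, $2$-TAS\;
{\bf Output:} Winner $w$\;
\If{some alternative $x$ is approved by at least $16n/21$ agents}{\Return $x$\;}
$V\gets N$, \ $Q\gets N$, \ $U\gets N$\;
\While{$U\neq\varnothing$}{
  Pick any $i\in Q$ and remove her from $Q$\;
  Pick $j\in U$ such that $o_j$ is the last of $\{o_u:u\in U\}$ in $\succ_i$\;
  $w\gets o_j$\;
  \uIf{$o_j\notin A_i$}{Set $\pi(i)\gets j$ and remove $j$ from $U$\;}
  \uElseIf{$i\in U$}{Remove $i$ from $V$ and from $U$\;}
  \Else{Remove $i$ from $V$\;
  For the agent $k$ with $\pi(k)=i$, erase $\pi(k)$ and add $k$ to $Q$\;}
}
\Return $w$\;
\end{algorithm}

\begin{lemma}\label{lem:veto}
The loop of Mechanism~\ref{mech:veto} stops after at most $2n$ iterations. At that point, $\pi$ is a permutation of $V$, and
\begin{enumerate}
\item $w\succeq_i o_{\pi(i)}$ and $o_{\pi(i)}\notin A_i$ for every $i\in V$;
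\item $w\in A_i$ for every $i\notin V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the three branches preserves the invariant that $Q,U\subseteq V$ and $\pi$ is a bijection from $V\setminus Q$ to $V\setminus U$. In particular, $|Q|=|U|$, so every step is well defined, and $\pi$ is a permutation of $V$ at the end. Every iteration decreases $|V|+|U|$, which bounds the number of iterations.

The set $R=\{o_u:u\in U\}$ never grows. In the last iteration, $U$ is a singleton and $R=\{w\}$. Hence, the final winner $w$ belongs to $R$ at the start of every iteration. When $\pi(i)$ is set, $o_{\pi(i)}$ is the last alternative of $R$ for $i$, and she does not approve it; this proves the first property. When $i$ leaves $V$, she approves her last alternative of $R$, and thus all of $R$; this proves the second.
\end{proof}

\begin{theorem}\label{thm:ord-upper}
The distortion of {\sc Approval-or-Veto} for the social cost is at most $2.94$.
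\end{theorem}

\begin{proof}
Let $w$ be the winner and $o$ an optimal alternative. If $d(w,o)=0$, there is nothing to prove, so we rescale to have $d(w,o)=1$. Let $c_i=d(i,o)$ and $g_i=d(i,w)-2.94\,c_i$. We must show that $\sum_{i\in N}g_i\leq0$.

\medskip\noindent
\textbf{Case 1: $w$ is approved by at least $16n/21$ agents.}
An agent who approves $w$ has $d(i,w)\leq2c_i$. Then $1\leq c_i+d(i,w)\leq3c_i$, so $g_i\leq-0.94\,c_i\leq-0.94/3$. Every other agent has $d(i,w)\leq c_i+1$, so $g_i\leq1$. Therefore,
\[
\sum_{i\in N}g_i\leq\frac{n}{21}\left(5-16\cdot\frac{0.94}{3}\right)<0.
\]

\medskip\noindent
\textbf{Case 2: every alternative is approved by fewer than $16n/21$ agents.}
Let $V$ and $\pi$ be as in Lemma~\ref{lem:veto}. Set $\delta=22/75$, so that $1.94=\frac32(1+\delta)$, and define
\[
e_i=\begin{cases}0.03&\text{if }o\in A_i,\\ -\delta/3&\text{if }o\notin A_i.\end{cases}
\]
Since fewer than $16n/21$ agents approve $o$, we have $\sum_{i\in N}e_i\leq\frac{n}{21}\left(0.48-\frac{22}{45}\right)<0$. It thus suffices to show that $\sum_{i\in N}g_i\leq\sum_{i\in N}e_i$.

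First, let $i\notin V$, so that $w\in A_i$. If $o\in A_i$, then $d(i,w)\leq2c_i$ and $g_i\leq0\leq e_i$. If $o\notin A_i$, then $d(i,w)\leq c_i$, so $c_i\geq1/2$ and $g_i\leq-0.97\leq e_i$.

For $i\in V$, let $\sigma_i=\min\{1,d(o,o_i)\}$ and $\tau_i=\sigma_{\pi(i)}$. We have $d(i,w)\leq d(i,o_{\pi(i)})\leq c_i+d(o,o_{\pi(i)})$, and also $d(i,w)\leq c_i+1$. Hence, $d(i,w)\leq c_i+\tau_i$. This yields
\begin{equation}\label{eq:tau}
g_i\leq\tau_i-1.94\,c_i\qquad\text{and}\qquad c_i\geq\frac{1-\tau_i}{2},
\end{equation}
where the second inequality uses $1\leq c_i+d(i,w)$. Next, $\sigma_i\leq c_i+r_i$, and we have three bounds on $r_i$. It is always at most $c_i$. It is at most $c_i/2$ if $o\notin A_i$. If $\tau_i<1$, then $2r_i<d(i,o_{\pi(i)})\leq c_i+\tau_i$, because $o_{\pi(i)}\notin A_i$. Consequently,
\begin{equation}\label{eq:sigma}
\sigma_i\leq2c_i,\qquad
\sigma_i\leq\tfrac32c_i\ \text{ if }o\notin A_i,\qquad
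\sigma_i\leq\tfrac32c_i+\tfrac12\tau_i\ \text{ if }\tau_i<1.
\end{equation}
Let $u(t)=\max\{0,\frac13-t\}$ and
\[
E_i=\sigma_i-1.94\,c_i+\delta\big(u(\tau_i)-u(\sigma_i)\big).
\]
The numbers $(\tau_i)_{i\in V}$ are a permutation of $(\sigma_i)_{i\in V}$, so \eqref{eq:tau} gives $\sum_{i\in V}g_i\leq\sum_{i\in V}E_i$. We finish by checking that $E_i\leq e_i$ for every $i\in V$.
\begin{itemize}
\item[-] Suppose that $o\notin A_i$. By \eqref{eq:sigma}, $E_i\leq-\delta\big(\frac32c_i+u(\sigma_i)-u(\tau_i)\big)$. If $\tau_i\geq\frac13$, the expression in parentheses is at least $\sigma_i+u(\sigma_i)\geq\frac13$. Otherwise, by \eqref{eq:tau}, it is at least $\frac34(1-\tau_i)-(\frac13-\tau_i)\geq\frac{5}{12}$. In both cases, $E_i\leq-\delta/3$.
\item[-] Suppose that $o\in A_i$ and $\tau_i\geq\frac13$. Then $E_i\leq\sigma_i-1.94\,c_i\leq0.03\,\sigma_i\leq0.03$.
\item[-] Suppose that $o\in A_i$ and $\tau_i<\frac13$. By \eqref{eq:sigma} and then \eqref{eq:tau},
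\[
E_i\leq\frac{\tau_i}{2}-0.44\,c_i+\delta\left(\frac13-\tau_i\right)
\leq\frac{\tau_i}{2}-0.22\,(1-\tau_i)+\delta\left(\frac13-\tau_i\right).
\]
The last expression is increasing in $\tau_i$ and equals $0.02$ at $\tau_i=\frac13$. \qedhere
\end{itemize}
\end{proof}

We now show that $1+\sqrt2$ is out of reach in $\ord\cap\tas$. Small thresholds are handled by a bound that \citet{AFJV25} derive in the proof of their lower bound for this class. We include a short argument with a different instance.

\begin{lemma}\label{lem:two-plus}
For every $\alpha\geq1$, every mechanism in $\ord\cap\tas$ has distortion at least $2+1/\alpha$ for the social cost.
\end{lemma}

\begin{proof}
Take two groups $N_1,N_2$ of $k$ agents each, and alternatives $C_s=\{a_i:i\in N_s\}$ for $s\in\{1,2\}$. Agent $i\in N_s$ approves only $a_i$ and has the ranking $a_i\succ_i[C_s\setminus\{a_i\}]\succ_i[C_{3-s}]$. By symmetry, the winner is in $C_1$. Let the distance between two alternatives be $\eps$ if both are in $C_2$, and $1+\alpha$ otherwise. Put each $i\in N_2$ at the point $a_i$. Put each $i\in N_1$ at distance $1$ from $a_i$ and $\alpha+\eps$ from all other alternatives. These are positions that agree with the input. The winner has social cost at least $(k-1)\alpha+k(1+\alpha)$, while any alternative in $C_2$ has social cost at most $k(\alpha+2\eps)$. Let $k\to\infty$ and $\eps\to0$.
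\end{proof}

For the intermediate thresholds, we use a chain of alternatives along which the number of approvals drops by one at each step. The first alternative of the chain beats every alternative outside the chain. Along the chain, each alternative loses to its successor, because of a minority of agents who approve none of them.

\begin{theorem}\label{thm:ord-lower}
Every mechanism in $\ord\cap\tas$ has distortion at least $5/2$ for the social cost.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:alpha} and~\ref{lem:two-plus}, we may assume that $2<\alpha<5/2$. Let $k$ be large. There is one agent of \emph{level} $\ell$ for each $\ell\in\{1,\dots,k\}$, and there are $q=\lceil k(1+\alpha)/(6\alpha)\rceil$ agents of level $0$. The alternatives are $T=\{a_i:i\in N\}$ and $b_1,\dots,b_{k+1}$. An agent $i$ of level $\ell$ reports $A_i=\{a_i,b_1,\dots,b_\ell\}$ and
\[
a_i\succ_i b_\ell\succ_i\dots\succ_i b_1\succ_i[T\setminus\{a_i\}]\succ_i b_{k+1}\succ_i\dots\succ_i b_{\ell+1}.
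\]
In particular, an agent of level $0$ approves only $a_i$. Let $w$ be the winner.

\medskip\noindent
\textbf{Case 1: $w\in T\cup\{b_{k+1}\}$.}
Let all alternatives be at pairwise distance $1$. An agent $i$ of positive level is at distance $1/2$ from the alternatives in $A_i$ and $3/2$ from the rest. An agent $i$ of level $0$ is at distance $\frac{1}{1+\alpha}$ from $a_i$ and $\frac{\alpha}{1+\alpha}+\eps$ from the rest. These are positions that agree with the input. At most one agent approves $w$, so
\[
\SC(w)\geq\frac{3k}{2}+\frac{q\alpha}{1+\alpha}-1
\qquad\text{and}\qquad
\SC(b_1)=\frac k2+\frac{q\alpha}{1+\alpha}+q\eps.
\]
As $k\to\infty$ and $\eps\to0$, the ratio of these expressions tends to $(\frac32+\frac16)/(\frac12+\frac16)=\frac52$.

\medskip\noindent
\textbf{Case 2: $w=b_t$ for some $t\leq k$.}
Let $F=\{b_1,\dots,b_t\}$, $S=A\setminus F$, and $\xi=\alpha-1+\eps$. We define the distances between alternatives as follows:
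\begin{itemize}
\item[-] any two alternatives of $S$ are at distance $\xi$;
\item[-] $d(a_i,b)=2\alpha$ for every agent $i$ and every $b\in F\setminus A_i$;
\item[-] all remaining pairs are at distance $1+\alpha$.
\end{itemize}
A triangle with no vertex in $F$ is equilateral. A triangle with one vertex in $F$ has a side of length $\xi$ and two longer sides that differ by at most $\xi$. All sides of any other triangle lie in $[1+\alpha,2\alpha]$. So this is a metric, with all distances in $[\xi,2\alpha]$.

Let $r=\xi/(1+\alpha)$ and $c=\alpha r+\eps$. The distances from an agent $i$ are
\[
\begin{array}{c|cccc}
 & S\cap A_i & F\cap A_i & S\setminus A_i & F\setminus A_i\\
\hline
\text{positive level} & 1 & \alpha & \alpha+\eps & 2\alpha+1\\
\text{level } 0 & r & \text{(empty)} & c & c+1+\alpha
\end{array}
\]
Every agent ranks these four sets in the displayed order, so the distances agree with the input. We verify that they are positions.
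\begin{itemize}
\item[-] Let $i$ have positive level. Outside $F\setminus A_i$, her distances differ by at most $\xi$. If there is some $b\in F\setminus A_i$, then $S\cap A_i=\{a_i\}$. Her distance to $b$ then exceeds her distance to $a_i$ by $2\alpha=d(a_i,b)$, and exceeds any other by at most $1+\alpha$. This gives the difference condition. For a pair that avoids $S\cap A_i$, the sum of her distances is at least $2\alpha$. For a pair $x,y$ with $x\in S\cap A_i$, the sum is at least $2\geq\xi$ if $y\in S$, equals $1+\alpha=d(x,y)$ if $y\in F\cap A_i$, and exceeds $2\alpha$ if $y\in F\setminus A_i$.
\item[-] Let $i$ have level $0$. We have $r+c\geq\xi$ and, for small $\eps$, $0\leq c-r\leq\alpha-1$. This gives both conditions within $S$, and they are immediate within $F$. For $x\in S$ and $b\in F$, the sum of her distances is at least $r+c+1+\alpha\geq2\alpha$. Their difference is $1+\alpha$ if $x\neq a_i$, and at most $2\alpha=d(a_i,b)$ if $x=a_i$.
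\end{itemize}

We compare $b_t$ with $b_{t+1}\in S$. As $\eps\to0$, the quantity $d(i,b_t)-\frac52\,d(i,b_{t+1})$ tends to
\[
\begin{array}{c|cccc}
\text{level} & \ell>t & \ell=t & 1\leq\ell<t & \ell=0\\
\hline
\text{limit} & \alpha-\frac52 & -\frac{3\alpha}{2} & 1-\frac{\alpha}{2} & \frac{2+7\alpha-\alpha^2}{2(1+\alpha)}
\end{array}
\]
The agents of level $0$ thus contribute at least $k\gamma$ in total, where $\gamma=\frac{2+7\alpha-\alpha^2}{12\alpha}$. For $2<\alpha<5/2$,
\[
\gamma-\left(\frac52-\alpha\right)=\frac{(\alpha-2)(11\alpha-1)}{12\alpha}>0
\qquad\text{and}\qquad
\gamma>\frac14>\frac\alpha2-1.
\]
Hence, the limit of $\SC(b_t)-\frac52\,\SC(b_{t+1})$ is at least
\[
k\left(\gamma-\max\left\{\frac52-\alpha,\ \frac\alpha2-1\right\}\right)-\frac{3\alpha}{2}.
\]
For large $k$, this is positive regardless of $t$. So, for small $\eps$, the ratio exceeds $5/2$.
\end{proof}

\section{Maximum Cost}
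For the maximum cost, \citet{AFJV25} achieve the optimal distortion of $1+\sqrt2$ using all three types of information, and distortion $3$ using only the $1$-TAS. On the line, they achieve $1+\sqrt2$ in both $\dis\cap\tas$ and $\ord\cap\tas$. We show that in general metric spaces neither class can improve on $3$.

Thresholds $\alpha\geq3$ are ruled out for both classes by the following example. Two alternatives lie at $0$ and $2$ on the line, and two agents approve both of them but have different favorites. By symmetry, the alternative at $0$ wins. Placing its supporter at $1$ and the other agent at $3$ gives a ratio of $3$. In the rest of this section, we therefore assume that $1\leq\alpha<3$. We will use the inequalities
\begin{equation}\label{eq:alpha}
\alpha\leq2\alpha-1\leq\alpha^2<3\alpha.
\end{equation}
Also, any assignment of the values $1+\alpha$ and $2\alpha$ to the pairs of alternatives is a metric.

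\begin{theorem}\label{thm:mc-dist}
Every mechanism in $\dis\cap\tas$ has distortion at least $3$ for the maximum cost.
\end{theorem}

\begin{proof}
There are three agents and six alternatives $a_1,a_2,a_3,b_1,b_2,b_3$. Agent $i$ reports $A_i=\{a_i\}\cup\{b_j:j\neq i\}$. We set $d(a_i,a_j)=d(a_i,b_i)=2\alpha$ for $i\neq j$, and all other pairs are at distance $1+\alpha$. No alternative is approved by everyone, so by symmetry we may assume that the winner is not in $A_1$. Consider the following distances:
\[
\begin{array}{c|cccccc}
 & a_1 & a_2 & a_3 & b_1 & b_2 & b_3\\
\hline
\text{agent }1 & \alpha & 3\alpha & 3\alpha & 3\alpha & 2\alpha-1 & 2\alpha-1\\
\text{agent }2 & \alpha+\eps & \alpha & 2\alpha & \alpha & \alpha+\eps & 1\\
\text{agent }3 & \alpha+\eps & 2\alpha & \alpha & \alpha & 1 & \alpha+\eps
\end{array}
\]
By \eqref{eq:alpha}, they agree with the approval sets. In the first row, any two entries sum to at least $2\alpha$. Two entries differ by at most $1+\alpha$, except for the pairs of $a_1$ with $a_2$, $a_3$ or $b_1$, whose difference and distance are both $2\alpha$. In the second row, the entries of $a_3$ and $b_3$ satisfy both conditions, since $d(a_3,b_3)=2\alpha$. All other differences are at most $\alpha$. The other pairs that contain $b_3$ are at distance $1+\alpha$ and have sum at least $1+\alpha$, and pairs that avoid $b_3$ have sum at least $2\alpha$. The third row is symmetric to the second. So all rows are positions.

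The winner has maximum cost $3\alpha$, whereas $\MC(a_1)=\alpha+\eps$. Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:mc-ord}
Every mechanism in $\ord\cap\tas$ has distortion at least $3$ for the maximum cost.
\end{theorem}

\begin{proof}
There are four agents and six alternatives $a_1,\dots,a_4,b_1,b_2$. Each agent approves her first four alternatives, and the rankings are
\begin{align*}
1:&\quad a_1\succ b_1\succ a_3\succ a_4\succ a_2\succ b_2, &
3:&\quad a_3\succ b_2\succ a_1\succ a_2\succ a_4\succ b_1,\\
2:&\quad a_2\succ b_1\succ a_3\succ a_4\succ a_1\succ b_2, &
4:&\quad a_4\succ b_2\succ a_1\succ a_2\succ a_3\succ b_1.
\end{align*}
Exchanging agents $1,2$ with agents $3,4$, and $a_1,a_2,b_2$ with $a_3,a_4,b_1$, preserves this input. So we may assume that the winner is in $\{a_1,a_2,b_2\}$. Let any two of $a_1,a_2,b_1,b_2$ be at distance $2\alpha$, and let all other pairs be at distance $1+\alpha$. Consider the following distances:
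\[
\begin{array}{c|cccccc}
 & a_1 & a_2 & a_3 & a_4 & b_1 & b_2\\
\hline
\text{agent }1 & \alpha & 3\alpha & 2\alpha-1 & 2\alpha-1 & \alpha & 3\alpha\\
\text{agent }2 & 3\alpha & \alpha & 2\alpha-1 & 2\alpha-1 & \alpha & 3\alpha\\
\text{agent }3 & \alpha & \alpha & 1 & \alpha+\eps & \alpha+\eps & \alpha\\
\text{agent }4 & \alpha & \alpha & \alpha+\eps & 1 & \alpha+\eps & \alpha
\end{array}
\]
By \eqref{eq:alpha}, they agree with the input. In the first two rows, all sums are at least $2\alpha$ and all differences are at most $2\alpha$. Differences that involve $a_3$ or $a_4$ are at most $1+\alpha$. In the last two rows, all differences are at most $\alpha$. There, sums that involve $a_3$ or $a_4$ are at least $1+\alpha$, and the other sums are at least $2\alpha$. So all rows are positions.

The winner has maximum cost $3\alpha$, whereas $\MC(b_1)=\alpha+\eps$. Letting $\eps\to0$ completes the proof.
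\end{proof}

Together with the upper bound of $3$ from the $1$-TAS alone, these theorems give the following.

\begin{corollary}
For the maximum cost in general metric spaces, the optimal distortion is exactly $3$ in both $\dis\cap\tas$ and $\ord\cap\tas$.
\end{corollary}

\section{Future Directions}
For deterministic mechanisms with one threshold, the remaining question is the optimal distortion for the social cost in $\ord\cap\tas$, which we have placed in $[5/2,2.94]$. We do not expect the upper bound to be tight, since {\sc Approval-or-Veto} ignores the rankings whenever some alternative has many approvals. We do not know whether $5/2$ can be achieved.

The extensions to several thresholds and to randomization, proposed by \citet{AFJV25}, are also open. When the distances between alternatives are known, inequality \eqref{eq:key} gives a possible starting point for several thresholds. Any penalties that satisfy it yield distortion at most $D$, and it concerns only one agent at a time. Corollary~\ref{cor:main} shows that such additive mechanisms are optimal for one threshold, and it would be interesting to know whether they remain optimal for more.

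\end{document}
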